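\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\te}{\theta}
\newcommand{\sm}{\sigma}
\newcommand{\ka}{\kappa}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\ph}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\rk}{\operatorname{rank}}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{claim}{Claim}

\title[Minimal presentations of three-page semigroups]
{Minimal presentations of the three-page semigroups of singular knots
and spatial graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The Kurlin--Vershinin semigroup, whose center classifies non-oriented
singular knots in $\R^3$, was defined by 15 generators and 84 relations.
We present it by 5 generators and 12 relations and prove that both numbers
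are the least possible. We also find the exact minima for Dynnikov's
semigroup of links (4 generators and 6 relations) and for all of Kurlin's
semigroups of rigid and non-rigid spatial graphs.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Statement of the problem and results}
Kurlin and Vershinin \cite{KV} identified the isotopy classes of non-oriented
singular knots with the central elements of a finitely presented semigroup
$SK$. We ask how many generators and relations this semigroup needs.
The answer is 5 and 12, the minimum being taken over all generating sets.
More generally, for graphs with any prescribed finite set of valencies we
find all pairs $(g,r)$ such that the corresponding three-page semigroup has a
presentation with $g$ generators and $r$ relations.

\subsection{Review of the previous results}
The three-page method is due to Dynnikov \cite{Dy1,Dy2}. His semigroup $DS$
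of links is given by 12 generators and 48 relations. In \cite{Dy3} he used
books with more pages to shorten the list of relations for links.
Kurlin treated 3-valent graphs \cite{Ku1}.
The semigroup $SK$ and its analogue $FG$ for 4-valent graphs with non-rigid
vertices were constructed in \cite{KV}, each with 15 generators and 84
relations. The most general result is that of Kurlin \cite{Ku2}. For a set
$J$ of $m$ valencies he constructed semigroups $RSG_J$ and $NSG_J$, for rigid
and non-rigid vertices respectively, with $3(m+4)$ generators and
$3(m^2+11m+16)$ relations. We know of no earlier lower bound for the number
of relations of any of these semigroups.

\subsection{Motivations}
A presentation of $SK$ is a complete system of local moves on one-dimensional
codes of singular knots. So our problem is a three-page counterpart of the
search for minimal sets of Reidemeister moves, with the difference that the
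alphabet may vary too. Presentations of the singular braid monoid with few
generators were studied in \cite{Ve}.

For groups, the number of relations is bounded from below by means of the
second homology group, see \cite{Ep}. We adapt this classical argument.
To make it sharp we use cocycles defined only on the divisors of a fixed
element, in the spirit of Novikov's 0-cohomology \cite{No}.
Two of the cocycles come from known matrix constructions: the Kauffman bracket
\cite{Ka2} and the periplectic (marked) Brauer category of Kujawa and
Tharp~\cite{KT}.

\subsection{Basic definitions}
As in \cite{KV}, all semigroups have an identity, and the empty word $1$ may
occur in relations. An element $z$ \emph{divides} $z'$ if $z'=xzy$ for some
$x,y$.

Let $J$ be a finite, possibly empty, set of integers $n\geq3$.
A \emph{spatial $J$-graph} is a finite non-oriented PL graph in $\R^3$ whose
vertices have valencies in $J$. It may be disconnected and may have circle
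components. A neighborhood of each vertex is assumed to be flat. An ambient
isotopy is \emph{rigid} if these neighborhoods stay flat, and
\emph{non-rigid} if this is not required. \emph{Singular knots} are spatial
$\{4\}$-graphs up to rigid isotopy.

Fix $J$ and one of the two kinds of isotopy, and write $SG$ for $RSG_J$ or
$NSG_J$ accordingly. Thus $DS=RSG_\varnothing$, $SK=RSG_{\{4\}}$ and
$FG=NSG_{\{4\}}$. Put $m=|J|$. Let $e$ be the number of even elements of $J$
in the rigid case, and let $e=0$ in the non-rigid case.
We use the following two results, see \cite[Theorems 1--5]{KV} and
\cite[Theorems 1, 2, Corollary 3 and Section 5]{Ku2}.
\smallskip

(A) \emph{$SG$ is the semigroup of isotopy classes of three-page
$J$-tangles} (these are recalled in Subsection~2.3).

(B) \emph{Three-page encoding is a bijection from the set of isotopy classes
of spatial $J$-graphs onto the center of $SG$.}

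\subsection{A small presentation of the universal semigroup}
Take four letters $t,u,a,c$ and one letter $X=X(n)$ for each $n\in J$.
Introduce the abbreviations
\begin{gather*}
\eta=tua,\qquad \ka=cut,\qquad t^{-1}=uacut,\qquad u^{-1}=acut^2,\\
p=t^{-1}u,\qquad A=\eta u^2,\qquad C=u^{-3}\ka u,\qquad
\sm_k=u^{k-1}(utu^{-1}t^{-1})u^{1-k}\quad(k\geq1).
\end{gather*}
For $n\in J$ put
$$V=Xu^n,\qquad \rho=\sm_1\sm_2\cdots\sm_{n-1},\qquad
\ga=\sm_n\cdots\sm_2\sm_1^2\sm_2\cdots\sm_n .$$
In the rigid case let $h$ be the half twist
$\Delta=(\sm_1\cdots\sm_{n-1})(\sm_1\cdots\sm_{n-2})\cdots\sm_1$.
In the non-rigid case let $h=\sm_1$.
Let $M$ be the semigroup on our $m+4$ letters with the following relations.
Six of them contain no letter $X$:
\begin{align}
\eta\ka&=1,\tag{1}\\
A\,\eta&=\eta\,A,\tag{2}\\
A\,(\ka t)&=(\ka t)\,A,\tag{3}\\
\eta\,(pC)&=(pC)\,\eta,\tag{4}\\
(p\ka)(\eta t\ka)&=(\ka p)(utu^{-1}),\tag{5}\\
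(\ka tC)(u^2\eta u^{-2}\ka\sm_1)&=C\ka t.\tag{6}
\end{align}
For every $n\in J$ we impose
\begin{align}
pX&=X\rho p,\tag{7}\\
V\eta&=\eta V,\tag{8}\\
V(\ka t)&=(\ka t)V,\tag{9}\\
X\ga&=Xh,\tag{10}\\
X\rho&=X\qquad\text{(only in the rigid case and only for even $n$)}.\tag{11}
\end{align}
For every pair $n\leq n'$ in $J$, with $V=X(n)u^n$ and $X'=X(n')$, we impose
\begin{equation}
VX'=X'V.\tag{12}
\end{equation}
There are $6+e+m(m+9)/2$ relations in all.

Relation (1) reads $tuacut=1$. So $t$ has a left and a right inverse and is
invertible. Then $uacu$ is invertible, and hence so is $u$. The words denoted
above by $t^{-1}$ and $u^{-1}$ are therefore the inverses of $t$ and $u$
in~$M$.

\subsection{Minimal algebraic classification of singular knots}

\begin{theo}
The semigroup $SK$ has the presentation with 5 generators $t,u,a,c,X$ and
12 relations (1)--(12), where $n=n'=4$ and $h=\Delta$. In particular, the
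center of the semigroup so presented is in one-to-one correspondence with the
isotopy classes of non-oriented singular knots in $\R^3$.
\end{theo}

\begin{theo}
Every presentation of $SK$ has at least 5 generators and at least
12 relations.
\end{theo}

Both statements are contained in the case $m=e=1$ of the following one.

\begin{theo}
For every $J$ and either kind of isotopy, $M\cong SG$. The semigroup $SG$ has
a presentation with $g$ generators and $r$ relations if and only if
$$g\geq m+4\qquad\text{and}\qquad r-g\geq 2+e+\frac{m(m+7)}2 .$$
So the presentation of Subsection~1.5 minimizes both numbers at once.
\end{theo}

The pairs $(g,r)$ compare as follows.
$$\begin{array}{l|c|c}
&\text{in \cite{KV,Ku2}}&\text{minimum}\\ \hline
\text{links }(DS)&(12,\,48)&(4,\,6)\\
\text{3-valent graphs}&(15,\,84)&(5,\,11)\\
\text{non-rigid 4-valent graphs }(FG)&(15,\,84)&(5,\,11)\\
\text{singular knots }(SK)&(15,\,84)&(5,\,12)
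\end{array}$$
The lower bounds concern all presentations of these semigroups. We make no
claim about other semigroups with an isomorphic center.

\subsection{The content of the paper}
In Section~2 we obtain $SG$ from the semigroup of ordinary tangles by
adjoining two invertible letters. This reduces the isomorphism $M\cong SG$ to
Lemma~4. The lower bounds are proved in Section~3, separately for relations
with no vertex, one vertex and two vertices. Section~4 contains the
calculations that prove Lemma~4.

\section{Tangles}

\subsection{The semigroup $S$ of $J$-tangles}
Consider a horizontal layer in $\R^3$, and mark points $1,2,3,\dots$ on two
parallel rays, one in each boundary plane. A \emph{$J$-tangle} is a graph in
the layer whose endpoints are the marked points and whose other vertices are
as in a spatial $J$-graph. Far from the origin it must consist of parallel
segments. The isotopy classes of $J$-tangles form a semigroup $S$. Words are
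read from left to right and tangles from top to bottom. Adding a vertical
string on the left is an injective endomorphism $\te$ of $S$.

Let $\eta_1$ be the arc joining the bottom points $1,2$, let $\xi_1$ be the
arc joining the top points $1,2$, and let $\sm_1$ be the crossing of the first
two strings, as in \cite[Fig.~4]{KV}. For $n\in J$ let $X_1=X(n)_1$ be a vertex
whose $n$ edges descend without crossings to the bottom points $1,\dots,n$.
In each case the remaining points are joined in order.
Throughout the paper $y_k$ means $\te^{k-1}(y_1)$.
The next lemma is the standard presentation of $S$ (compare \cite{Tu} and
\cite[Lemma~1]{KV}), written for vertices with all edges pointing down.

\begin{lem}
The semigroup $S$ is generated by $\xi_k,\eta_k,\sm_k^{\pm1},X(n)_k$, where
$k\geq1$, $n\in J$. It is defined by the following relations, in which $y$ is
any generator, and their images under the powers of $\te$:
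\begin{gather}
y\eta_1=\eta_1\te^2(y),\qquad \xi_1y=\te^2(y)\xi_1,\qquad
 \sm_1\te^2(y)=\te^2(y)\sm_1,\tag{13}\\
\eta_2\xi_1=1=\eta_1\xi_2,\tag{14}\\
\eta_3\sm_2\xi_1=\sm_1^{-1}=\eta_1\sm_2\xi_3,\tag{15}\\
\eta_1\sm_1=\eta_1,\qquad \sm_1\xi_1=\xi_1,\tag{16}\\
\sm_1\sm_1^{-1}=1=\sm_1^{-1}\sm_1,\qquad
 \sm_1\sm_2\sm_1=\sm_2\sm_1\sm_2,\tag{17}\\
yX_1=X_1\te^n(y),\tag{18}\\
X_2=X_1\sm_n\cdots\sm_1=X_1\sm_n^{-1}\cdots\sm_1^{-1},\tag{19}\\
X_1\rho=X_1=X_1h.\tag{20}
\end{gather}
\end{lem}

\begin{proof}
Each relation is an isotopy. For $J=\varnothing$ the lemma is Turaev's
presentation in the form given in \cite[Lemma~1]{KV}. So all equalities of
tangles without vertices follow from (13)--(17).

At each vertex of a diagram choose one of its $n$ corners, turn it upwards and
bend all the edges down. In general position the diagram is then a word in the
generators. Plane isotopies keeping the vertices in this position exchange
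heights, cancel extrema, or move crossings through extrema. They change the
word by consequences of (13)--(18). Passing to an adjacent corner replaces
$X_1$ (up to a shift) by
$$\eta_1X_2\,\xi_{n+1}
 \overset{(18),(19)}{=}X_1\eta_{n+1}\sm_n^{-1}\cdots\sm_1^{-1}\xi_{n+1}
 =X_1\rho^{-1}\overset{(20)}{=}X_1 ,$$
and a full turn of the vertex consists of $n$ such steps. Hence the class of
the word depends only on the diagram.

It remains to check the Reidemeister moves at a vertex \cite{JM,Ka1}, see also
\cite[Subsection~2.1]{Ku2}. Bend all its edges down. Passing a string over or
under the vertex becomes (19), up to second Reidemeister moves. The flip of a
rigid vertex puts opposite half twists on $n-l$ and $l$ consecutive edges. This
braid is $(\rho^{-l}\Delta)^{\pm1}$, so the flip follows from (20). The move
at a non-rigid vertex is $X_1\sm_i^{\pm1}=X_1$ with $i<n$. It follows from
(20), since $\rho$ and $\sm_1$ generate the braid group $B_n$.
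\end{proof}

\subsection{Adjoining two pages}
Let $N$ be a semigroup with an injective endomorphism $\te$ and an invertible
element $\sm_1$ commuting with $\te^2(N)$. Define $\widehat N$ by adjoining to
$N$ invertible letters $t,u$ subject to
\begin{equation}
tyt^{-1}=uyu^{-1}=\te(y)\quad(y\in N),\qquad ut=\sm_1tu.\tag{21}
\end{equation}
The exponent sums in $t$ and $u$ give a homomorphism $\widehat N\to\Z^2$.
By induction,
\begin{equation}
u^lt=\sm_l\cdots\sm_2\sm_1\,tu^l\qquad(l\geq1).\tag{22}
\end{equation}

\begin{lem}
The semigroup $N$ embeds in $\widehat N$. If $z,z'\in\widehat N$ have the same
exponent sums, then there are invertible $v,v'$ such that both $vzv'$ and
$vz'v'$ lie in $N$.
\end{lem}

\begin{proof}
First adjoin only $t$. The result $N'$ is an ascending HNN extension, that is,
the semidirect product of $\Z$ and the direct limit of
$N\xrightarrow{\te}N\xrightarrow{\te}\cdots$. So $N$ embeds in $N'$, and an
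element of exponent sum zero is conjugated into $N$ by all large powers of $t$.

Put $\psi(y)=\te(y)$ for $y\in N$ and $\psi(t)=\sm_1t$. This defines an
endomorphism of $N'$, because $\sm_1$ commutes with $\te^2(N)$.
If $\psi(z)=\psi(z')$, then $z,z'$ have the same exponent sum. So
$t^izt^{-j}$ and $t^iz't^{-j}$ lie in $N$ for suitable $i,j$. They have the
same image under $\te$, whence $z=z'$. Thus $\psi$ is injective, and
$\widehat N$ is the ascending HNN extension of $N'$ by $\psi$ with stable
letter $u$. Both assertions follow by applying the first paragraph twice.
\end{proof}

\subsection{Three-page tangles}
Three vertical half-strips $P_0,P_1,P_2$ in the layer with a common edge form
a book. A \emph{three-page $J$-tangle} is embedded in this book, has its
vertices on the common edge, and has endpoints at the marked points of all six
boundary rays. Far from the common edge it consists of parallel segments in
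each page. Isotopies take place in the whole layer. See
\cite[Subsection~3.2]{KV} for details and for the letters $a_i,b_i,c_i,d_i,x_i$.
We need the letters $d_2=b_2^{-1}$ and $b_1=d_1^{-1}$. They carry the innermost
string of $P_0$ into $P_1$ and $P_2$ respectively.

Place a $J$-tangle along $P_0$ and add vertical strings in $P_1$ and $P_2$.
By (A) this gives a homomorphism $\ph:S\to SG$. It is injective, since the
added strings can be deleted. Its image consists of the \emph{almost balanced}
tangles, those in which all strings ending in $P_1\cup P_2$ are vertical.
Moreover,
$$\ph(\te(y))=d_2\ph(y)b_2,\qquad \ph(\sm_1)=b_1d_2d_1b_2;$$
see \cite[formulas (24) and Lemma~2]{KV} and \cite{Ku2}. The following lemma is an
algebraic form of the reduction to almost balanced tangles used in
\cite{Dy3,KV}.

\begin{lem}
The map $\ph$ extends to an isomorphism $\widehat S\to SG$ with
$t\mapsto d_2$, $u\mapsto b_1$.
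\end{lem}

\begin{proof}
The tangle $d_2^{-1}b_1=d_0$ moves strings only within $P_1\cup P_2$, so it
commutes with $\ph(S)$. Together with the formulas above this gives (21).

Take a word for a three-page tangle. Multiply it on the left by powers of
$d_2,b_1$ to close the arcs in $P_1,P_2$ that come from the top. Multiply it
on the right by powers of $b_2,d_1$ to close those that go to the bottom.
The result is almost balanced, so our map is onto.

The exponent sums of $z\in\widehat S$ are the displacements of the distant
strings of its image in $P_1$ and $P_2$. Hence two elements with the same image
have the same exponent sums. They are equal by Lemma~2 and the injectivity
of $\ph$.
\end{proof}

From now on we identify $SG$ with $\widehat S$.

\subsection{Proof of Theorem 1}
We prove $M\cong SG$ for arbitrary $J$. The proof of the next lemma is postponed to
Section~4.

\begin{lem}
In $M$ put $\te(y)=uyu^{-1}$, $\eta_1=\eta$, $\xi_1=\sm_2^{-1}\ka$ and
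$X_1=X$. Then the elements $\xi_k,\eta_k,\sm_k^{\pm1},X_k,t,u$ satisfy
relations (13)--(21).
\end{lem}

By Lemmas~1 and~4 we have a homomorphism $\widehat S\to M$. To construct its
inverse, send $t,u$ to themselves and choose the images of $a,c,X$ so that
$$\eta\mapsto\eta_1,\qquad
\ka\mapsto\ka_1:=\sm_2\xi_1=\sm_1^{-1}\xi_2,\qquad X\mapsto X_1.$$
This is possible because $t,u$ are invertible. By (13)--(16),
$$\eta_1\ka_1=1,\qquad \eta_1\ka_2=\sm_1,\qquad \eta_3\ka_1=\sm_1^{-1}.$$
So in $\widehat S$ we have (1), as well as $\eta t\ka=utu^{-1}$ and
$u^2\eta u^{-2}\ka\sm_1=1$. The elements $p,A,C,V$ commute with $S$ by (13),
(18) and (21). By (22), the commutation of $A,C,V$ with $t$ amounts to
$$\eta_1\sm_2\sm_1=\eta_2,\qquad \ka_1\sm_1=\sm_3\sm_2\sm_1\ka_2,\qquad
X_1\sm_n\cdots\sm_1=X_2 .$$
Each of these holds in $S$, since it moves one string across a tangle.
Finally, $X_1\ga=X_1h=X_1\rho=X_1$ by (19) and (20). These facts give
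(2)--(12). The two homomorphisms are mutually inverse on generators, so
$M\cong SG$. The statement on the center follows from (B). \qed
\smallskip

For singular knots the isomorphism reads, in the letters of \cite{KV},
$$t=d_2,\qquad u=b_1,\qquad \eta=a_2b_2,\qquad \ka=d_2b_1c_2d_1,\qquad
X=a_2^2b_2x_2b_2 .$$

\section{Lower bounds}

\subsection{Defects}
In this section $\eta=\eta_1$, $\xi=\xi_1$ and $X=X_1$. The
\emph{standard letters} $t^{\pm1},u^{\pm1},\eta,\xi,X(n)$ generate $SG$. Words
in them are called \emph{standard}. The \emph{degree} of an element of $SG$ is
the vector $d\in\Z_{\geq0}^J$ counting its vertices of each valency. We write
$|d|$ for the total number of vertices.

For $|d|=0,1,2$ consider the element of degree $d$ equal to $1$, $X(n)$ or
$X(n')X(n)$ with $n\leq n'$, respectively. Let $D_d$ be the set of its divisors
of degree $d$. A \emph{defect of degree $d$} is a function $\de(w,w')$ with
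values in an abelian group $\Omega$. It is defined on the pairs of standard
words representing the same element of $D_d$, and it satisfies two conditions:
\smallskip

(D1) $\de(w,w')+\de(w',w'')=\de(w,w'')$;

(D2) if $v=v'$ in $SG$ and $xvy$ represents an element of $D_d$, then
$\de(xvy,xv'y)$ equals $\de(v,v')$ when $\deg v=d$, and equals $0$ otherwise.
\smallskip

\noindent
A pair $(w,w')$ is \emph{neutral} if each standard letter of degree $d$ occurs
equally often in $w$ and $w'$. For $d\neq0$ all pairs are neutral. Let
$\Omega_\de$ be the subgroup generated by the defects of neutral pairs.
Write $\mu(G)$ for the least number of generators of an abelian group $G$.

Fix any finite presentation $\langle Y\mid R\rangle$ of $SG$. Each generator
and each relation represents an element of $SG$ and so has a degree. Let $g_d$
and $r_d$ be the numbers of generators and relations of degree $d$.
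Put $\e_d=3,1,0$ for $|d|=0$, $|d|=1$, $|d|\geq2$ respectively.

\begin{lem}
We have $r_d-g_d\geq-\e_d$ for every $d$. If $|d|\leq 2$ and $\de$ is a defect
of degree $d$, then $r_d-g_d\geq\mu(\Omega_\de)-\e_d$.
\end{lem}

\begin{proof}
Represent each $y\in Y$ by a standard word $\bar y$ and each standard letter
$s$ by a word $\tilde s$ in $Y$. Extend both substitutions to words.
For a word $U$ in $Y$ let $[U]\in\Z^{g_d}$ count the occurrences of the
generators of degree $d$. Let $L$ be generated by the vectors $[U]-[U']$ of
the relations $U=U'$ in $R$ of degree $d$.

A relation applicable to a word of degree $d$ either has degree $d$ or contains
no generator of degree $d$. Hence $[U]-[U']\in L$ for every equality $U=U'$ of
degree $d$ valid in $SG$. Apply this to the equalities $y=\tilde{\bar y}$. We
see that $\Z^{g_d}/L$ is generated by the classes $[\tilde s]$, where $s$ is a
standard letter of degree $d$. There is no such letter for $|d|\geq2$, and one
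for $|d|=1$. For $d=0$ there are six, and the equalities $tt^{-1}=1$,
$uu^{-1}=1$, $\eta t\xi=t$ eliminate three of the classes. So
$r_d\geq\rk L\geq g_d-\e_d$.

Now assign to each relation $U=U'$ in $R$ of degree $d$ the vector
$$\bigl([U]-[U'],\ \de(\bar U,\bar U')\bigr)\in\Z^{g_d}\oplus\Omega,$$
where the second entry is taken to be $0$ if $U\notin D_d$. These $r_d$ vectors
generate a group $\Lambda$ projecting onto $L$. A derivation of an equality in
$D_d$ uses only relations that lie in $D_d$ or have smaller degree. So, by (D1)
and (D2), $\Lambda$ contains the vector of every valid equality in $D_d$.

Let $(w,w')$ be neutral. Then $[\tilde w]=[\tilde w']$. Replacing letters one
at a time, we find that $\de(\bar{\tilde w},w)$ is the sum of
$\de(\bar{\tilde s},s)$ over the occurrences in $w$ of letters $s$ of degree
$d$. For $w'$ the sum is the same. Hence the vector of the equality
$\tilde w=\tilde w'$ is $(0,\de(w,w'))$, and
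$\Omega_\de\subset\Lambda\cap\Omega$. Since $L$ is free abelian,
$\Lambda\cong L\oplus(\Lambda\cap\Omega)$. Therefore
$$r_d\geq\mu(\Lambda)=\rk L+\mu(\Lambda\cap\Omega)
\geq g_d-\e_d+\mu(\Omega_\de).\qedhere$$
\end{proof}

Below we use the homomorphism $\nu:\widehat S\to\Z^3$ given by
$$\nu(t)=(1,0,0),\quad \nu(u)=(0,1,0),\quad
\nu(\eta_k)=-\nu(\xi_k)=(0,0,2),\quad \nu(X_k)=(0,0,n)$$
and $\nu(\sm_k)=0$. We write $\mathbf t,\mathbf u,\boldsymbol\eta$ for the
linearly independent vectors $\nu(t),\nu(u),\nu(\eta)$.

\subsection{Relations without vertices}
The elements of degree $0$ form the semigroup $DS$. We construct two
projective representations of it.

Let $F=\Q(q)$ and let $W$ be the $F$-vector space whose basis is the set of all
infinite binary sequences. Then $W=F^2\otimes W$. Denote the basis of
$F^2\otimes F^2$ by $e_{ij}$, where $i,j\in\{0,1\}$, and put
$\Pi=\operatorname{diag}(1,-1)$. We compose operators from left to right.
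The semigroup $E=\operatorname{End}(W)\times\Z_2$ consists of operators with an
assigned parity. It has the injective endomorphism
$\te(y,i)=(\Pi^i\otimes y,i)$, which fixes the even scalars.

Let $\eta$ act by inserting a vector of $F^2\otimes F^2$ in front, let $\xi$ act
by a linear form on the first two factors, and let $\sm_1$ be an even operator
on the first two factors. We make two choices, both with
$\xi(e_{00})=\xi(e_{11})=0$.
\smallskip

\emph{The bracket model} \cite{Ka2}. Here $\eta,\xi$ are even, and
$$\eta=qe_{01}-q^{-1}e_{10},\quad \xi(e_{01})=-q,\quad \xi(e_{10})=q^{-1},\quad
\sm_1^{\pm1}=q^{\pm1}+q^{\mp1}\xi\eta .$$
We have (13), (14) and $\eta\xi=-q^2-q^{-2}$. As usual, these give (15), (17)
and
$$\eta_1\sm_2^{\pm1}\sm_1^{\pm1}=\eta_2,\qquad
\eta\sm_1=-q^{-3}\eta,\qquad \sm_1\xi=-q^{-3}\xi .$$

\emph{The periplectic model} \cite{KT}. Here $\eta,\xi$ are odd, and
$$\eta=e_{01}+e_{10},\quad \xi(e_{01})=1,\quad \xi(e_{10})=-1,\quad
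\sm_1(e_{ij})=(-1)^{ij}e_{ji}.$$
Relations (17) hold, with $\sm_1^2=1$. Relations (13) hold up to sign, because
$\Pi\otimes\Pi$ changes the signs of $\eta$ and $\xi$. On basis vectors one
checks that
$$\eta_2\xi_1=1,\quad \eta_1\xi_2=-1,\quad \eta_1\sm_2=\eta_2\sm_1,\quad
\eta\sm_1=\eta,\quad \sm_1\xi=-\xi .$$
It follows that $\eta_3\sm_2\xi_1=\eta_2\sm_3\xi_1=\sm_1$ and
$\eta_1\sm_2\xi_3=\eta_2\sm_1\xi_3=-\sm_1$.
\smallskip

In both models $\sm_1$ commutes with $\Pi\otimes\Pi$, hence with $\te^2(E)$.
So $\widehat E$ is defined, and scalars are central in it. Each standard word
$w$ of degree $0$ has a value $\langle w\rangle\in\widehat E$. The defining
relations (13)--(17), (21) of $DS$ hold up to non-zero scalars. So $w=w'$ in
$DS$ implies $\langle w\rangle=f\langle w'\rangle$ for some $f\in F^\times$.
If $w$ divides $1$, then $\langle w\rangle$ divides $1$. In this case $f$ is
unique, because $F^\times$ embeds in $\widehat E$ by Lemma~2.
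Thus each model gives a defect $f(w,w')$ of degree $0$, written
multiplicatively. Denote them by $f_{\rm br}$ and $f_{\rm pe}$.

\begin{lem}
$r_0-g_0\geq2$.
\end{lem}

\begin{proof}
For a standard word $w=s_1\cdots s_l$ put
$\omega(w)=\sum_{i<j}\nu(s_i)\wedge\nu(s_j)\in\bigwedge^2\Z^3$.
Since $\omega(vw)=\omega(v)+\omega(w)+\nu(v)\wedge\nu(w)$, the difference
$\omega(w)-\omega(w')$ is a defect. Let $\de$ be the triple formed by it,
$f_{\rm br}$ and $f_{\rm pe}$. Consider five neutral pairs; the entries $*$ will
not be needed.
$$\begin{array}{c|c|c|c|c}
w&w'&\omega(w)-\omega(w')&f_{\rm br}&f_{\rm pe}\\ \hline
\eta t^{-1}u&t^{-1}u\eta&2\boldsymbol\eta\wedge(\mathbf u-\mathbf t)&1&*\\
\eta u^2t&t\eta u^2&2(\boldsymbol\eta+2\mathbf u)\wedge\mathbf t&1&*\\
\eta t^2u&u\eta t^2&2(\boldsymbol\eta+2\mathbf t)\wedge\mathbf u&1&*\\
\eta ut&\eta tu&2\mathbf u\wedge\mathbf t&-q^{-3}&1\\
u^{-1}t^{-1}\xi&t^{-1}u^{-1}\xi&2\mathbf u\wedge\mathbf t&-q^{-3}&-1
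\end{array}$$
The first equality $w=w'$ follows from (21). Modulo (21), the others are
$\eta_1\sm_2\sm_1=\eta_2$, $\eta_1\sm_2^{-1}\sm_1^{-1}=\eta_2$,
$\eta\sm_1=\eta$ and $\sm_1\xi=\xi$. This gives the last two columns.
All these words divide $1$ by (14).

The bivectors in the first three rows are linearly independent, because the
third minus the first two is $8\,\mathbf t\wedge\mathbf u$. As $-q^{-3}$ has
infinite order, the first four rows are independent over $\Z$. The last two
rows differ by an element of order $2$. So $\Omega_\de$ has rank at least $4$
and has torsion. Hence $\mu(\Omega_\de)\geq5$, and Lemma~5 applies.
\end{proof}

\subsection{Relations with vertices}
A tangle in $D_d$ has no edge with both ends at interior vertices, for such an
edge would survive in all its multiples. So each interior vertex is the center
of a star whose edges end at marked points. These points do not move under
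isotopy.

\begin{lem}
Let $d=\deg X(n)$. Then $r_d-g_d\geq3$. In the rigid case with even $n$ we have
$r_d-g_d\geq4$.
\end{lem}

\begin{proof}
A standard word $w$ for an element of $D_d$ contains $X$ once. Let $w_-$ be the
part of $w$ before $X$. The letter $X$ numbers the edges at the vertex by
$1,\dots,n$, and so gives a bijection $j_w$ from $\{1,\dots,n\}$ to the set of
endpoints of the star. If $w=w'$ in $SG$, then any isotopy between the two
tangles matches the edges at the vertex according to the permutation
$j_w^{-1}j_{w'}$. A rigid isotopy preserves their cyclic order up to reversal.
So this permutation belongs to the group $\Gamma$ which is dihedral of order
$2n$ in the rigid case and symmetric in the non-rigid case. Put
$$\de(w,w')=\bigl(\nu(w_-)-\nu(w'_-),\ [j_w^{-1}j_{w'}]\bigr)
\in\Z^3\oplus\Gamma^{\rm ab}.$$
Condition (D1) is clear. Condition (D2) holds because $\nu$ is a homomorphism,
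and an isotopy from $v$ to $v'$ extends by the identity to one from $xvy$ to
$xv'y$.

The pairs $(pX,Xp)$, $(tV,Vt)$, $(\eta V,V\eta)$ have the independent first
entries $\mathbf u-\mathbf t$, $\mathbf t$, $\boldsymbol\eta$. The pairs
$(X\rho,X)$ and $(Xh,X)$ have first entry $0$, and their permutations generate
$\Gamma$. Hence $\Omega_\de\cong\Z^3\oplus\Gamma^{\rm ab}$. The group
$\Gamma^{\rm ab}$ is $\Z_2\oplus\Z_2$ in the rigid case with even $n$, and is
$\Z_2$ otherwise. Apply Lemma~5.
\end{proof}

\begin{lem}
If $|d|=2$, then $r_d-g_d\geq1$.
\end{lem}

\begin{proof}
The two vertices of a tangle in $D_d$ are distinguished by the endpoints of
their stars. A standard word lists them in some order. Let $\de(w,w')\in\Z_2$
be $0$ if $w$ and $w'$ give the same order, and $1$ otherwise. An isotopy of a
subword with at most one vertex keeps the order, so $\de$ is a defect.
The words $X'X$ and $Xu^nX'u^{-n}$ are equal in $SG$ by (18) and give opposite
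orders. Hence $\Omega_\de=\Z_2$, and Lemma~5 applies.
\end{proof}

\subsection{Proof of Theorems 2 and 3}
The generators of degree $0$ generate $DS$. Their images therefore generate the
group $\nu(DS)\cong\Z^3$ as a semigroup. Three vectors cannot do this: they
would be linearly independent and would generate only a cone. So $g_0\geq4$.
Also $g_d\geq1$ whenever $|d|=1$. Thus $g\geq m+4$.

Now add the inequalities of Lemmas 6--8 and, for $|d|\geq3$, the inequalities
$r_d\geq g_d$ of Lemma~5. We get
$$r-g\geq2+(3m+e)+\frac{m(m+1)}2=2+e+\frac{m(m+7)}2 .$$
By Subsection~2.4 the presentation (1)--(12) attains both bounds. Every other
admissible pair $(g,r)$ is obtained from it by adding generators $y$ with
relations $y=1$, and then redundant relations. This proves Theorem~3.

For $SK$ we get $g\geq5$ and $r\geq g+7\geq12$. A presentation with finitely
many relations and infinitely many generators cannot define a finitely
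generated semigroup. So Theorem~2 follows. \qed

\section{Proof of Lemma 4}

All calculations in this section take place in $M$. Here $\te$ is conjugation
by $u$, so it is an automorphism, and $\ka_1=\ka$. The equality $ut=\sm_1tu$
and formula (22) hold by the definition of $\sm_k$. We shall use repeatedly the
following consequence of $\eta\cdot\ka t=t$:
\begin{equation}
\text{an element commuting with $\eta$ and $\ka t$ commutes with $t$ and $\ka$.}
\tag{23}
\end{equation}

\subsection{Corollaries of relations (1)--(6)}
Each of the relations (3)--(6) carries two simpler ones. We first separate
them.

\begin{claim}
The elements $A,C$ commute with $t,\eta,\ka$. The element $p$ commutes with
$\eta,\ka$. Moreover,
\begin{equation}
\eta_1\ka_1=1,\qquad \eta_1\ka_2=\sm_1,\qquad \eta_3\ka_1=\sm_1^{-1}.\tag{24}
\end{equation}
\end{claim}

\begin{proof}
By (2), (3) and (23), $A$ commutes with $t,\eta,\ka$. By (1) we have $AuC=u$,
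so $A\cdot pC=t^{-1}AuC=p$. Now (2) and (4) show that $\eta$ commutes with $p$,
and hence with $C$.

Multiply (5) on the left by $\eta$. Since $\eta p\ka=p=\eta\ka p$, we obtain
$\eta t\ka=utu^{-1}$. This element is invertible, so (5) reduces to
$p\ka=\ka p$. As $u=tp$, we get $\ka_2=t\ka t^{-1}$ and $\eta_1\ka_2=\sm_1$.

The element $A'=u^{-1}Au=p^{-1}Ap$ satisfies $A'C=1$ and commutes with $\ka$.
It also commutes with $t$, because $A$ commutes with
$ptp^{-1}=t^{-1}(\eta t\ka)t$. Multiplying (6) on the left by $A'$ gives
$\ka t\cdot\eta_3\ka_1\sm_1=\ka t$. Since $\ka t$ has a left inverse,
$\eta_3\ka_1\sm_1=1$. Now (6) says that $C$ commutes with $\ka t$, and (23)
finishes the proof.
\end{proof}

Let $Z$ be the subsemigroup of all elements commuting with $p$, $A$ and $C$.

\begin{claim}
We have $\te(Z)\subset Z$, and $Z$ contains $\eta_k,\ka_k,\sm_k^{\pm1},\xi_k$
for all $k\geq1$. Every $y\in Z$ satisfies
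\begin{equation}
\begin{gathered}
tyt^{-1}=\te(y),\qquad y\eta_1=\eta_1\te^2(y),\\
\ka_1\te(y)=\te^3(y)\ka_1,\qquad \sm_1\te^2(y)=\te^2(y)\sm_1 .
\end{gathered}\tag{25}
\end{equation}
\end{claim}

\begin{proof}
The first three equalities restate commutation with $p$, $A$ and $C$.
By Claim~1,
$$Ap^{-1}C=Au^{-1}Ct=\eta u^{-2}\ka\,ut=u^{-2}\sm_1^{-1}ut=u^{-2}tu
=u^{-1}p^{-1}u .$$
So $y\in Z$ commutes with $u^{-1}pu$, which means that $\te(y)$ commutes with
$p$. Also $\te(y)=tyt^{-1}$ commutes with $A$ and $C$, since $t$ and $y$ do.
Thus $\te(Z)\subset Z$. Both $ut$ and $tu$ now conjugate $y$ to $\te^2(y)$,
which gives the last equality in (25). Finally, $\eta,\ka\in Z$ by Claim~1. So
$\eta_k,\ka_k\in Z$, and then $\sm_k^{\pm1},\xi_k\in Z$ by (24).
\end{proof}

\subsection{Deduction of the relations without vertices}

\begin{claim}
Relations (13) hold for all $y\in Z$, and relations (14)--(17) hold.
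\end{claim}

\begin{proof}
We use (24), (25) and their shifts freely. By (22), the commutation of $A$ and
$C$ with $t$ gives
\begin{equation}
\eta_1\sm_2\sm_1=\eta_2,\qquad \ka_1\sm_1=\sm_3\sm_2\sm_1\ka_2.\tag{26}
\end{equation}
Next, $\sm_1^{-1}\ka_2=\eta_3\ka_1\ka_2=\eta_3\ka_4\ka_1=\sm_3\ka_1$. Hence
$\xi_2=\sm_3^{-1}\ka_2=\sm_1\ka_1$, that is,
\begin{equation}
\ka_1=\sm_2\xi_1=\sm_1^{-1}\xi_2.\tag{27}
\end{equation}

\emph{Relations (13).} Two of them are in (25). For the third, apply $\te^{-1}$
to
$$\xi_2\te(y)=\sm_1\ka_1\te(y)=\sm_1\te^3(y)\ka_1=\te^3(y)\xi_2 .$$

\emph{The first relation (16).} We have
$\eta_1\sm_1^{-1}=\eta_1\eta_3\ka_1=\eta_1\eta_1\ka_1=\eta_1$.

\emph{Relations (14).} By the previous line,
$\eta_1\xi_2=\eta_1\sm_1\ka_1=\eta_1\ka_1=1$. Also
$\te(\eta_2\xi_1)=\eta_3\sm_1\ka_1=\sm_1\eta_3\ka_1=1$.

\emph{Relations (15).} We have $\eta_3\sm_2\xi_1=\eta_3\ka_1=\sm_1^{-1}$ and
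$$\eta_1\sm_2\xi_3\overset{(26)}{=}\eta_2\sm_1^{-1}\xi_3
=\eta_2\xi_3\sm_1^{-1}\overset{(14)}{=}\sm_1^{-1}.$$

\emph{The second relation (16).} We have
$$\sm_1^{-1}\xi_1\overset{(15)}{=}\eta_1\sm_2\xi_3\xi_1
\overset{(13)}{=}\eta_1\sm_2\xi_1\xi_1\overset{(27)}{=}\eta_1\ka_1\xi_1=\xi_1 .$$

\emph{Relations (17).} Only the braid relation needs proof:
\begin{align*}
\sm_1\sm_2\sm_1&=\eta_1\ka_2\sm_2\sm_1
\overset{(26)}{=}\eta_1\sm_4\sm_3\sm_2\ka_3\sm_1\\
&\overset{(25)}{=}\sm_2\sm_1\,\eta_1\sm_2\sm_1\,\ka_3
\overset{(26)}{=}\sm_2\sm_1\eta_2\ka_3=\sm_2\sm_1\sm_2 .\qedhere
\end{align*}
\end{proof}

Let $T\subset Z$ be the subsemigroup generated by all
$\xi_k,\eta_k,\sm_k^{\pm1}$, or equivalently by all $\eta_k,\ka_k$.
By Claim~3 and Lemma~1, every equality between tangles without vertices holds
in $T$. We shall need two such equalities. For $l\geq2$ put
$\la_l=\sm_{l-1}\cdots\sm_2\sm_1^2\sm_2\cdots\sm_{l-1}$. In this braid the
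$l$-th string goes around the preceding ones.

\begin{claim}
$\eta_l\la_l\sm_l\xi_{l+1}=\la_l^{-1}=\eta_{l+1}\la_{l+1}\xi_l$.
\end{claim}

\begin{proof}
We use the isotopies $\eta_{k+1}\sm_k=\eta_k\sm_{k+1}^{-1}$ and
$\sm_{k+1}^{-1}\xi_k=\sm_k\xi_{k+1}$. For $l=2$,
$$\eta_2\sm_1^2\sm_2\xi_3=\eta_1\sm_2^{-1}\sm_1\sm_2\xi_3
=\eta_1\sm_1\sm_2\sm_1^{-1}\xi_3=\eta_1\sm_2\xi_3\sm_1^{-1}=\sm_1^{-2}.$$
In the initial and final diagrams the first string has no self-crossings.
So we may replace it by $l-1$ parallel strings, which gives the first equality
for every $l$. The second follows from the first:
$$\eta_{l+1}\sm_l\la_l\sm_l\xi_l=\eta_l\sm_{l+1}^{-1}\la_l\xi_l
=\eta_l\la_l\sm_{l+1}^{-1}\xi_l=\eta_l\la_l\sm_l\xi_{l+1}.\qedhere$$
\end{proof}

\subsection{Deduction of the relations with vertices}
Fix $n\in J$. By (8), (9) and (23), $V=Xu^n$ commutes with $t,\eta,\ka$.
By (25) it then commutes with $T$. In other words,
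\begin{equation}
yX=X\te^n(y)\quad(y\in T),\qquad
tXt^{-1}\overset{(22)}{=}X\sm_n\cdots\sm_1.\tag{28}
\end{equation}

\begin{claim}
$X\rho=Xh=X\ga=X$.
\end{claim}

\begin{proof}
Note that $\ga=\la_{n+1}$, and that $h\in B_n$ commutes with $\eta_{n+1}$.
Multiply (10) on the left by $\eta_1$. By (28) we get
$X\eta_{n+1}\ga=Xh\eta_{n+1}$. Multiply this on the right by
$\sm_{n+1}\xi_{n+2}$, or by $\xi_n$. Claim~4 and (14), (16) give
\begin{equation}
X\ga^{-1}=Xh,\qquad X\la_n^{-1}=Xh.\tag{29}
\end{equation}

Let $K\subset B_{n+1}$ be the group generated by $\rho,h,\ga$. Its element $\ga$
is central in $K$. The group $K$ contains $\la_n$: in the non-rigid case it
contains $B_n$, and in the rigid case $\la_n=\Delta\rho\Delta^{-1}\rho$.
Let $H$ be the subgroup of all $b\in K$ with $Xb=X$.

Braids commute with $p$, so (7) gives $X\rho^{\pm1}=p^{\pm1}Xp^{\mp1}$.
For $b\in H$ it follows that $X\rho^{\pm1}b=X\rho^{\pm1}$. Thus $\rho$
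normalizes $H$. So do the central element $\ga$ and the element $h\ga^{-1}$,
which lies in $H$ by (10). Hence $H$ is normal in $K$.
By (10) and (29), in $K/H$ we have
$$h=\ga=\ga^{-1}=\la_n^{-1}.$$
In particular $K/H$ is abelian. We must show that it is trivial.

In the non-rigid case $\sm_1,\dots,\sm_{n-1}$ are conjugate to $h$ in $K$, so
they all equal $\ga$ in $K/H$. Then $\la_n=\ga^{2(n-1)}=1$. Hence $\ga=h=\rho=1$.

In the rigid case $\la_n=\rho^2$ in $K/H$, so $\rho^4=1$. Also
$\rho^n=\Delta^2=\ga^2=1$. For odd $n$ this gives $\rho=1$. For even $n$ we have
$\rho=1$ by (11). In both cases $h=\ga=\rho^{-2}=1$.
\end{proof}

\begin{proof}[{\bf Proof of Lemma~4}]
Claim~5 gives (20). With (7) it shows that $X$ commutes with $p$. So
$X_2=tXt^{-1}=X\sm_n\cdots\sm_1$ by (28). Together with $X\ga=X$ this gives
(19).

Let $\beta^{\pm}_{n,l}$ be the braid that moves the strings $n+1,\dots,n+l$ to
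the left of the first $n$ strings, with $nl$ crossings of the indicated sign.
Iterating (19), we obtain
\begin{equation}
X_{l+1}=X\beta^+_{n,l}=X\beta^-_{n,l}.\tag{30}
\end{equation}
By (28), (30) and isotopies of tangles without vertices,
\begin{gather*}
\eta_1X_3=X\eta_{n+1}\beta^+_{n,2}=X\eta_1,\\
\ka_1X_2=X\ka_{n+1}\beta^+_{n,1}=X\beta^+_{n,3}\ka_1=X_4\ka_1 .
\end{gather*}
These equalities say that $X$ commutes with $A$ and $C$. So $X\in Z$, and by
Claim~2 all $X_k$ lie in $Z$. Claims~2 and~3 now give (13)--(17) and (21) for
all generators $y$.

It remains to prove (18), that is, that $V$ commutes with every generator.
For generators in $T$ this is (28). Let $X'=X(n')$. Since $V$ commutes with $t$
and $X'_k=t^{k-1}X't^{1-k}$, it suffices to show that $V$ commutes with $X'$.
For $n\leq n'$ this is (12). For $n>n'$, relation (12) with the roles exchanged
reads $XX'=X'X_{n'+1}=X'X\beta^+_{n,n'}$. The inverse of $\beta^+_{n,n'}$ is
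$\beta^-_{n',n}$. Hence $X'X=XX'\beta^-_{n',n}=XX'_{n+1}$ by (30), as required.
\end{proof}

\end{document}
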